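\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\title{Lower bounds on the moduli of Coulomb-Dirac operators via a rational factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Morozov and M\"uller proved that the distinguished realisation $D^\nu$ of $-\ii\boldsymbol\alpha\cdot\nabla-\nu|\cdot|^{-1}$ in three dimensions satisfies $|D^\nu|\geqslant C_\nu\sqrt{-\Delta}$ for all $\nu\in[0,1)$, with an explicit constant $C_\nu$. We give a short proof, which yields the constant $(1-\nu^2)/(1+4\nu/3)\geqslant C_\nu$. The proof multiplies $D^\nu$ by a contraction so as to make it positive. It treats all angular momenta and all subcritical couplings at once, uses no special functions, and its only matrix estimate amounts to completing a square. We also recover their bound for the critical coupling $\nu=1$, again with a larger constant.
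\end{abstract}

\section{Introduction and main results}

We consider the massless Coulomb-Dirac operator
\begin{equation}\label{symbol}
 -\ii\boldsymbol\alpha\cdot\nabla-\nu|\cdot|^{-1},\qquad \nu\in[0,1],
\end{equation}
in $\mathsf L^2:=\mathsf L^2(\mathbb R^3,\mathbb C^4)$. The components of $\boldsymbol\alpha$ are $\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We abbreviate $\mathsf H^s:=\mathsf H^s(\mathbb R^3,\mathbb C^4)$ and $\mathfrak C:=\mathsf C_0^\infty(\mathbb R^3\setminus\{0\},\mathbb C^4)$.

For $\nu<1$ the distinguished realisation $D^\nu$ is the unique self-adjoint extension of \eqref{symbol} from $\mathfrak C$ whose domain satisfies
\begin{equation}\label{domain}
 \mathsf H^1\subset\mathfrak D(D^\nu)\subset\mathsf H^{1/2},
\end{equation}
see Theorem 1.1 in \cite{ELS} and the references there. By $D^1$ we denote the extension constructed by Esteban and Loss \cite{EL}, with the mass term removed. Operator inequalities are understood in the sense of quadratic forms and include the corresponding inclusion of form domains.

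\subsection{Comparison with powers of the Laplacian}

\begin{thm}\label{t:main}
For every $\nu\in[0,1)$ we have
\begin{equation}\label{main}
 |D^\nu|\geqslant\frac{1-\nu^2}{1+4\nu/3}\,\sqrt{-\Delta}.
\end{equation}
\end{thm}

The main theorem of Morozov and M\"uller \cite[Theorem 1.1]{MM} is the same inequality with the constant
\begin{equation}\label{C}
 C_\nu:=\Big(1-\frac\pi2\Upsilon_\nu\cot\frac{\pi\Upsilon_\nu}2\Big)\,
 \frac{\sqrt{9+4\nu^2}-4\nu}{3\big(1-2\Upsilon_\nu\cot(\pi\Upsilon_\nu/2)\big)},
 \qquad\Upsilon_\nu:=\sqrt{1-\nu^2},
\end{equation}
extended to $\nu=\sqrt3/2$ by continuity. In Appendix \ref{a:constants} we check that
\begin{equation}\label{constants}
 C_\nu\leqslant\frac{1-\nu^2}{1+4\nu/3},
\end{equation}
with strict inequality for $\nu\in(0,1)$. Thus Theorem \ref{t:main} contains their result.

The statement for $\nu=1$ involves the following known inequality, see (1.8) in \cite{Frank} and Theorem 2.3 in \cite{SSS}. To each $\lambda\in[0,1)$ there corresponds $L_\lambda>0$ with
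\begin{equation}\label{SSS}
 \sqrt{-\Delta}-\frac2\pi|\cdot|^{-1}\geqslant L_\lambda a^{\lambda-1}(-\Delta)^{\lambda/2}-a^{-1}\quad\text{for all }a>0.
\end{equation}

\begin{thm}\label{t:critical}
Let $\lambda\in[0,1)$ and let $L_\lambda$ be as in \eqref{SSS}. For all $\nu\in[0,1]$ and $a>0$ we have
\begin{equation}\label{critical}
 |D^\nu|\geqslant2^{-\lambda}L_\lambda a^{\lambda-1}(-\Delta)^{\lambda/2}-a^{-1}.
\end{equation}
\end{thm}

Theorem 1.3 of \cite{MM} is the case $\nu=1$ with $2^{-\lambda}L_\lambda$ replaced by a constant not exceeding $\eta_1^\lambda L_\lambda$, where $\eta_1=\pi(4-\sqrt{13})/(12-3\pi)<1/2$. It therefore follows from Theorem \ref{t:critical}.

\subsection{Relation to the earlier proofs}

Bounds of the form \eqref{main} were obtained in \cite{BBHS,BRS} by comparing $(D^\nu)^2$ with $-\Delta$ and taking square roots. This requires $\nu<\sqrt3/2$. To reach all $\nu<1$, Morozov and M\"uller \cite{MM2,MM} compared $(D^\nu)^2$ with the square of another positive operator, whose domain accommodates the singular elements of $\mathfrak D(D^\nu)$. We keep this strategy of theirs. The diagonalisation of scale-invariant operators by means of dilations is also classical, see \cite{Herbst,LOR}.

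In the lowest channels the comparison operator of \cite{MM} is built from the Friedrichs extension of $\sqrt{-\Delta}-\Upsilon_\nu\cot(\pi\Upsilon_\nu/2)|\cdot|^{-1}$. This choice calls for Mellin transforms of Bessel functions, explicit descriptions of two operator domains, and a long verification of a transcendental matrix inequality in two variables. The other channels need a separate argument. The bounds for other powers of $|D^\nu|$ in \cite[Corollary 1.8]{FMS}, recently used in \cite{CDXZ}, rest on the same comparison. We are not aware of another proof of the theorem of \cite{MM}.

Our simplification lies in the choice of the comparison operator. On $\mathsf H^1$ we have $D^\nu=D^0(1-\nu Y)$ with the bounded operator $Y=(D^0)^{-1}|\cdot|^{-1}$, and hence
\begin{equation*}
 D^\nu(1+\nu Y)=D^0(1-\nu^2Y^2).
\end{equation*}
Here $Y^2$ is a rational function of the generator of dilations and of the spin-orbit operator. It commutes with the sign of $D^0$, and conjugation by $(-\Delta)^{1/4}$ turns it into a self-adjoint operator between $0$ and $1$. After multiplication by the sign of $D^0$, the right hand side is therefore bounded below by $(1-\nu^2)\sqrt{-\Delta}$. What remains is to normalise $1+\nu Y$ to a contraction. For Theorem \ref{t:main} we need no information on $\mathfrak D(D^\nu)$ beyond the defining property \eqref{domain}.

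Section \ref{s:dilations} establishes these properties of $Y$, and Section \ref{s:channel} provides the normalisation. The two theorems are proved in Section \ref{s:proofs}. The appendix serves only to compare the constants.

\section{Dilations and the spin-orbit operator}\label{s:dilations}

We write $r:=|\mathbf x|$, $p:=\sqrt{-\Delta}$ and $\alpha_r:=\boldsymbol\alpha\cdot\mathbf x/r$. Recall that $\mathfrak C$ is dense in $\mathsf H^1=\mathfrak D(D^0)$ and that Hardy's inequality $\|r^{-1}\phi\|\leqslant2\|p\phi\|$ holds on $\mathsf H^1$. In particular, $D^\nu$ acts on $\mathsf H^1$ as $D^0-\nu r^{-1}$.

\paragraph{Standard facts.}
With $\Sigma_j:=\diag(\sigma_j,\sigma_j)$ let
\begin{equation*}
 A:=-\ii(\mathbf x\cdot\nabla+3/2),\qquad K:=1+\boldsymbol\Sigma\cdot(-\ii\,\mathbf x\times\nabla).
\end{equation*}
The self-adjoint operator $A$ generates the dilations $(\ee^{\ii sA}\phi)(\mathbf x)=\ee^{3s/2}\phi(\ee^s\mathbf x)$, so that
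\begin{equation}\label{scaling}
 p^\gamma\ee^{\ii sA}=\ee^{\gamma s}\ee^{\ii sA}p^\gamma\quad\text{for }s\in\mathbb R,\ \gamma\geqslant0.
\end{equation}
The self-adjoint operator $K$ acts only on the angular and spin variables, and commutes with $A$ and $p$. Its spectrum is $\mathbb Z\setminus\{0\}$. The self-adjoint unitary operator $\alpha_r$ commutes with $A$ and anticommutes with $K$, see Section 4.6 in \cite{Thaller}.

We have $D^0=pU$, where $U$ is the Fourier multiplier with symbol $\alpha_r$. The Fourier transform leaves $K$ unchanged and turns $A$ into $-A$. Hence $U$ is a self-adjoint unitary operator which preserves $\mathsf H^1$ and commutes with $A$ and $K^2$.

The product rule $(\boldsymbol\alpha\cdot\mathbf x)(\boldsymbol\alpha\cdot\nabla)=\mathbf x\cdot\nabla+\ii\boldsymbol\Sigma\cdot(\mathbf x\times\nabla)$ and the relation $Ar^{-1}=r^{-1}(A+\ii)$ give
\begin{equation}\label{polar}
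 D^0=r^{-1}\alpha_r(A+\ii K+\ii/2)=\alpha_r(A+\ii K-\ii/2)\,r^{-1}\quad\text{on }\mathfrak C.
\end{equation}

\paragraph{The operator $Y$.}
Using the joint functional calculus of $A$ and $K$ we define
\begin{equation*}
 Y:=(A+\ii K+\ii/2)^{-1}\alpha_r,\qquad Q:=K^2+(A+\ii/2)^2,\qquad T:=K^2+A^2.
\end{equation*}
Then $\|Y\|\leqslant2$, the operator $Q$ is normal with $\Re Q\geqslant3/4$, and $T$ is self-adjoint with $T\geqslant1$. Since $\alpha_r$ anticommutes with $K$,
\begin{equation}\label{square}
 Y^2=(A+\ii K+\ii/2)^{-1}(A-\ii K+\ii/2)^{-1}=Q^{-1}.
\end{equation}

\begin{lem}\label{l:Y}
For $\phi\in\mathsf H^1$ we have $Y\phi\in\mathsf H^1$ and $D^\nu\phi=D^0(1-\nu Y)\phi$.
\end{lem}

\begin{proof}
We have $Y^*=\alpha_r(A-\ii K-\ii/2)^{-1}=(A+\ii K-\ii/2)^{-1}\alpha_r$. By \eqref{polar}, $Y^*D^0\psi=r^{-1}\psi$ for $\psi\in\mathfrak C$, and so
\begin{equation*}
 \langle Y\phi,D^0\psi\rangle=\langle r^{-1}\phi,\psi\rangle.
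\end{equation*}
Here $r^{-1}\phi\in\mathsf L^2$, and $\mathfrak C$ is a core for the self-adjoint operator $D^0$. It follows that $Y\phi\in\mathsf H^1$ and $D^0Y\phi=r^{-1}\phi$.
\end{proof}

The next lemma says that conjugation by $p^{1/2}$ removes the imaginary shift in $Q$.

\begin{lem}\label{l:shift}
Let $f(t)=(c_1t+c_2)/(t+\delta)$ with $c_1,c_2\in\mathbb R$ and $\delta\geqslant0$. For $\phi\in\mathsf H^1$ we have $f(Q)\phi\in\mathsf H^1$ and
\begin{equation*}
 p^{1/2}f(Q)\phi=f(T)\,p^{1/2}\phi.
\end{equation*}
\end{lem}

\begin{proof}
By linearity we may take $f(t)=(t+\delta)^{-1}$. For $|\Im z|<\omega$,
\begin{equation}\label{exp}
 \frac1{\omega^2+z^2}=\int_{\mathbb R}\frac{\ee^{-\omega|s|}}{2\omega}\,\ee^{\ii sz}\dd s.
\end{equation}
Substituting $\omega:=(K^2+\delta)^{1/2}\geqslant1$ and $z:=A+\ii/2$ we get
\begin{equation*}
 f(Q)\phi=\int_{\mathbb R}\frac{\ee^{-\omega|s|}}{2\omega}\,\ee^{-s/2}\ee^{\ii sA}\phi\dd s.
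\end{equation*}
Since $\omega$ commutes with $p$, \eqref{scaling} shows that the $\mathsf H^1$-norm of the integrand is at most $\ee^{-|s|/2}\|\phi\|_{\mathsf H^1}$. Thus the integral converges in $\mathsf H^1$, and $p^{1/2}$ may be applied under the integral sign. By \eqref{scaling} we have $p^{1/2}\ee^{-s/2}\ee^{\ii sA}\phi=\ee^{\ii sA}p^{1/2}\phi$. The claim now follows from \eqref{exp} with $z:=A$.
\end{proof}

\section{A channel-wise estimate}\label{s:channel}

For $\nu\in[0,1]$ let
\begin{equation}\label{S}
 \mu:=2\nu/3,\qquad S:=1+\mu+\mu Y^2.
\end{equation}
By \eqref{square}, $S$ has the bounded inverse $S^{-1}=Q\big((1+\mu)Q+\mu\big)^{-1}$.

\begin{lem}\label{l:contraction}
For $\nu\in[0,1]$ we have $\|(1+\nu Y)S^{-1}\|\leqslant1$.
\end{lem}

\begin{proof}
Let $\mathfrak H_+$ be the positive spectral subspace of $K$. The map $(\psi_1,\psi_2)\mapsto\psi_1+\alpha_r\psi_2$ is unitary from $\mathfrak H_+\oplus\mathfrak H_+$ onto $\mathsf L^2$. Diagonalise $A$ and $K$ on $\mathfrak H_+$, with spectral variables $\tau\in\mathbb R$ and $k\in\{1,2,\dots\}$. Then $Y$ becomes multiplication by
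\begin{equation*}
 y=\begin{pmatrix}0&u\\ v&0\end{pmatrix},\qquad u:=\frac1{\tau+\ii k+\ii/2},\quad v:=\frac1{\tau-\ii k+\ii/2},
\end{equation*}
and $S$ becomes multiplication by the scalar $1+\mu+\mu uv$. We have to show that $\|1+\nu y\|\leqslant|1+\mu+\mu uv|$.

Write $y=y_1+\ii y_2$ with Hermitian $y_1$ and $y_2$. Their norms are $\xi:=|u+\overline v|/2$ and $\zeta:=|u-\overline v|/2$, respectively. From $u+\overline v=2(\tau+\ii k)u\overline v$ and $u-\overline v=-\ii u\overline v$ we see that
\begin{equation*}
 \zeta\leqslant\xi/2,\qquad\text{and hence}\qquad\Re(uv)=\xi^2-\zeta^2\geqslant3\xi^2/4.
\end{equation*}
Consequently,
\begin{align*}
 \|1+\nu y\|&\leqslant\|1+\ii\nu y_2\|+\nu\|y_1\|=\sqrt{1+\nu^2\zeta^2}+\nu\xi\leqslant1+\nu\Big(\xi+\frac{\xi^2}8\Big),\\
 |1+\mu+\mu uv|&\geqslant1+\mu+\mu\Re(uv)\geqslant1+\nu\Big(\frac23+\frac{\xi^2}2\Big).
\end{align*}
The last expression in the second line exceeds that in the first by $\frac{3\nu}8\big(\xi-\frac43\big)^2\geqslant0$.
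\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

Let $\nu\in[0,1)$. The function
\begin{equation*}
 h(t):=\frac{t-\nu^2}{(1+\mu)t+\mu}
\end{equation*}
is increasing and bounded by $1$ on $[1,\infty)$. As $T\geqslant1$, we obtain
\begin{equation}\label{h bounds}
 0<\frac{1-\nu^2}{1+4\nu/3}=h(1)\leqslant h(T)\leqslant1.
\end{equation}
The form $\mathfrak h[\phi,\psi]:=\langle h(T)p^{1/2}\phi,p^{1/2}\psi\rangle$ is therefore non-negative and closed on $\mathsf H^{1/2}$. Let $H$ be the associated self-adjoint operator. By \eqref{h bounds} we have $H\geqslant h(1)p$, so the theorem will follow from
\begin{equation}\label{DH}
 |D^\nu|\geqslant H.
\end{equation}

The operator
\begin{equation*}
 W:=(1+\nu Y)S^{-1}U
\end{equation*}
is a contraction by Lemma \ref{l:contraction}, and it preserves $\mathsf H^1$ by Lemmata \ref{l:Y} and \ref{l:shift}. For $\phi\in\mathsf H^1$, Lemma \ref{l:Y} and \eqref{square} give
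\begin{equation*}
 D^\nu W\phi=D^0(1-\nu^2Y^2)S^{-1}U\phi=D^0h(Q)U\phi=p\,h(Q)\phi.
\end{equation*}
The last step holds because $U$ commutes with $Q$ and $D^0U=p$.

Now let $\psi\in\mathfrak D(D^\nu)$. By \eqref{domain} we have $\psi\in\mathsf H^{1/2}$ and $W\phi\in\mathfrak D(D^\nu)$. Lemma \ref{l:shift} thus yields
\begin{equation*}
 \mathfrak h[\phi,\psi]=\langle p\,h(Q)\phi,\psi\rangle=\langle D^\nu W\phi,\psi\rangle=\langle\phi,W^*D^\nu\psi\rangle.
\end{equation*}
By density, the outer terms agree for all $\phi\in\mathsf H^{1/2}$. This means that $\psi\in\mathfrak D(H)$ and $H\psi=W^*D^\nu\psi$. Hence
\begin{equation*}
 \mathfrak D(|D^\nu|)\subset\mathfrak D(H)\quad\text{and}\quad\|H\psi\|\leqslant\big\||D^\nu|\psi\big\|\ \text{ for all }\psi\in\mathfrak D(|D^\nu|),
\end{equation*}
that is, $H^2\leqslant|D^\nu|^2$. The operator monotonicity of the square root \cite{Heinz} gives \eqref{DH}.\qed

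\begin{rem}
Section \ref{s:channel} is needed only for the value of the constant. If we take $S:=1+2\nu$ and $h(t):=(t-\nu^2)/\big((1+2\nu)t\big)$ instead, then $W$ is a contraction because $\|Y\|\leqslant2$. The same proof then gives $|D^\nu|\geqslant(1-\nu^2)(1+2\nu)^{-1}\sqrt{-\Delta}$ for all $\nu\in[0,1)$.
\end{rem}

\subsection{Proof of Theorem \ref{t:critical}}

We deduce \eqref{critical} for $\nu<1$ from \eqref{DH} and then let $\nu\uparrow1$.

\paragraph{A reformulation of \eqref{SSS}.}
Put $m(\tau):=1-\tanh(\pi\tau/2)/(\pi\tau/2)$. For radial scalar $\phi\in\mathsf H^{1/2}(\mathbb R^3)$ one has the classical identity (cf.\ \cite{Herbst,LOR})
\begin{equation}\label{Herbst}
 \|p^{1/2}\phi\|^2-\frac2\pi\|r^{-1/2}\phi\|^2=\langle m(A)p^{1/2}\phi,p^{1/2}\phi\rangle.
\end{equation}
We recall its proof. The unitary map $\chi\mapsto\sqrt{4\pi}\,\ee^{3s/2}\widehat\chi(\ee^s)$ from the radial functions onto $\mathsf L^2(\mathbb R,\mathrm ds)$ turns $A$ into $\ii\,\mathrm d/\mathrm ds$. Let $F$ be the image of $p^{1/2}\phi$. In momentum space $r^{-1}$ has the kernel $(2\pi^2)^{-1}|\mathbf q-\mathbf q'|^{-2}$, and integration over the angles gives
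\begin{equation*}
 \|r^{-1/2}\phi\|^2=\frac1\pi\iint\overline{F(s)}F(s')\log\coth\frac{|s-s'|}2\dd s\dd s'.
\end{equation*}
Since $\log\coth(|s|/2)=2\sum_{n=1,3,5,\dots}\ee^{-n|s|}/n$, by \eqref{exp} this convolution has the multiplier
\begin{equation*}
 \frac4\pi\sum_{n=1,3,5,\dots}\frac1{n^2+\tau^2}=\frac{\tanh(\pi\tau/2)}\tau.
\end{equation*}
This proves \eqref{Herbst}.

In momentum space both $p$ and $A$ act on the radial variable alone. The pair $(p,A)$ in $\mathsf L^2$ is therefore unitarily equivalent to an orthogonal sum of copies of its restriction to radial scalar functions. Thus \eqref{Herbst} and \eqref{SSS}, with $a/2$ in place of $a$, imply that every $\psi\in\mathsf H^{1/2}$ satisfies
\begin{equation}\label{SSS2}
 \frac12\langle m(A)p^{1/2}\psi,p^{1/2}\psi\rangle\geqslant2^{-\lambda}L_\lambda a^{\lambda-1}\|p^{\lambda/2}\psi\|^2-a^{-1}\|\psi\|^2.
\end{equation}

\paragraph{Subcritical couplings.}
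For $x\geqslant0$ we have
\begin{equation*}
 (3+x^2)\sinh x-3x\cosh x=\sum_{n\geqslant0}\frac{4n(n-1)}{(2n+1)!}\,x^{2n+1}\geqslant0,
\end{equation*}
that is, $1-\tanh(x)/x\leqslant x^2/(3+x^2)$. As $12/\pi^2>7/6$ and $\mu\leqslant2/3$, for $\tau\in\mathbb R$ and $k^2\geqslant1$ we obtain
\begin{equation*}
 \frac{m(\tau)}2\leqslant\frac12\,\frac{\tau^2}{\tau^2+12/\pi^2}\leqslant\frac{3\tau^2}{5\tau^2+7}\leqslant h(1+\tau^2)\leqslant h(k^2+\tau^2).
\end{equation*}
Hence $h(T)\geqslant m(A)/2$. Together with \eqref{DH} and \eqref{SSS2} this proves \eqref{critical} for $\nu<1$.

\paragraph{The critical coupling.}
Fix a smooth real function $\vartheta$ on $(0,\infty)$ which equals $1$ on $(0,1)$ and $0$ on $(2,\infty)$. By Theorem 5 in \cite{Mueller}, for $\nu\in(\sqrt3/2,1]$ a core for $D^\nu$ is spanned by $\mathfrak C$ and four functions
\begin{equation*}
 \Psi_j^\nu(\mathbf x)=\vartheta(r)\,r^{\Upsilon_\nu-1}\,\Omega_j^\nu(\mathbf x/r),\qquad j=1,\dots,4.
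\end{equation*}
The upper and lower components of $\Omega_j^\nu$ are fixed spherical spinors multiplied by $\nu$ and $-\ii(\Upsilon_\nu\pm1)$, respectively. In particular, $\Omega_j^\nu$ depends continuously on $\nu$.

Applied to $r^{\Upsilon_\nu-1}\Omega_j^\nu$, the expression \eqref{symbol} produces a function which is homogeneous of degree $\Upsilon_\nu-2<-3/2$ and square integrable near the origin. This function must vanish, so
\begin{equation*}
 D^\nu\Psi_j^\nu=-\ii\alpha_r\vartheta'(r)\,r^{\Upsilon_\nu-1}\Omega_j^\nu.
\end{equation*}
Thus for each $\psi$ in the core of $D^1$ there are $\psi_\nu\in\mathfrak D(D^\nu)$ with $\psi_\nu\to\psi$ and $D^\nu\psi_\nu\to D^1\psi$ as $\nu\uparrow1$. It follows that
\begin{equation*}
 (D^\nu-\ii)^{-1}(D^1-\ii)\psi=\psi_\nu+(D^\nu-\ii)^{-1}\big((D^1-\ii)\psi-(D^\nu-\ii)\psi_\nu\big)\to\psi.
\end{equation*}
The vectors $(D^1-\ii)\psi$ are dense, so $D^\nu\to D^1$ in the strong resolvent sense. (This convergence is known, see Section 1.2 in \cite{ELS}.)

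Finally, \eqref{critical} is equivalent to
\begin{equation*}
 \big(|D^\nu|+a^{-1}+1\big)^{-1}\leqslant\big(2^{-\lambda}L_\lambda a^{\lambda-1}p^\lambda+1\big)^{-1}.
\end{equation*}
The left hand side is a bounded continuous function of $D^\nu$ and hence converges strongly as $\nu\uparrow1$. The inequality therefore persists at $\nu=1$.\qed

\appendix

\section{Proof of inequality (\ref{constants})}\label{a:constants}

Let $t:=1-\nu^2\in(0,1]$, $c(t):=\sqrt t\cot(\pi\sqrt t/2)$ and
\begin{equation*}
 f(t):=\sum_{n\geqslant1}\frac1{4n^2-t},\qquad g(t):=\sum_{n\geqslant1}\frac1{(16n^2-1)(4n^2-t)}.
\end{equation*}
The partial fraction expansion of the cotangent reads $1-\pi c(t)/2=2tf(t)$. Since $c(1/4)=1/2$, it also gives
\begin{equation*}
 1-2c(t)=\frac8\pi\sum_{n\geqslant1}\Big(\frac t{4n^2-t}-\frac1{16n^2-1}\Big)=\frac2\pi(4t-1)\big(f(t)+g(t)\big).
\end{equation*}
At $t=1$ these identities show that $f(1)=1/2$ and $f(1)+g(1)=\pi/6$. We insert them into \eqref{C} and use
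\begin{equation*}
 \big(\sqrt{9+4\nu^2}-4\nu\big)\big(\sqrt{9+4\nu^2}+4\nu\big)=3(4t-1).
\end{equation*}
The factor $4t-1$ cancels, and we find
\begin{equation*}
 \frac{3(1-\nu^2)}{C_\nu}=\big(\sqrt{9+4\nu^2}+4\nu\big)\,\frac3\pi\Big(1+\frac{g(t)}{f(t)}\Big).
\end{equation*}
The termwise bounds $t/(4n^2-1)\leqslant1/(4n^2-t)\leqslant1/(4n^2-1)$ yield $g(t)\geqslant tg(1)$ and $f(t)\leqslant f(1)$. Therefore
\begin{equation*}
 \frac3\pi\Big(1+\frac{g(t)}{f(t)}\Big)\geqslant\frac3\pi\Big(1+t\Big(\frac\pi3-1\Big)\Big)=1-\Big(1-\frac3\pi\Big)\nu^2\geqslant1-\frac{\nu^2}{20}.
\end{equation*}
With $\sqrt{9+4\nu^2}\geqslant3+\nu^2/2$ and $3+4\nu+\nu^2/2\leqslant15/2$ we arrive at
\begin{equation*}
 \frac{3(1-\nu^2)}{C_\nu}\geqslant\Big(3+4\nu+\frac{\nu^2}2\Big)\Big(1-\frac{\nu^2}{20}\Big)\geqslant3+4\nu+\frac{\nu^2}8.
\end{equation*}
This proves \eqref{constants}, with strict inequality for $\nu\in(0,1)$.\qed

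\begin{thebibliography}{99}

\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, On the stability of the relativistic electron-positron field, \emph{Comm. Math. Phys.} 201 (1999), 445--460.

\bibitem{BRS} R. Brummelhuis, N. R\"ohrl and H. Siedentop, Stability of the relativistic electron-positron field of atoms in Hartree-Fock approximation: heavy elements, \emph{Doc. Math.} 6 (2001), 1--9.

\bibitem{CDXZ} F. Cacciafesta, E. Danesi, Y. Xiong and J. Zhang, Strichartz estimates for the massless Dirac-Coulomb equation, arXiv:2612.26605.

\bibitem{ELS} M. J. Esteban, M. Lewin and \'E. S\'er\'e, Domains for Dirac-Coulomb min-max levels, \emph{Rev. Mat. Iberoam.} 35 (2019), 877--924.

\bibitem{EL} M. J. Esteban and M. Loss, Self-adjointness for Dirac operators via Hardy-Dirac inequalities, \emph{J. Math. Phys.} 48 (2007), 112107.

\bibitem{Frank} R. L. Frank, A simple proof of Hardy-Lieb-Thirring inequalities, \emph{Comm. Math. Phys.} 290 (2009), 789--800.

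\bibitem{FMS} R. L. Frank, K. Merz and H. Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, \emph{Int. Math. Res. Not.} (2021), 2284--2303; arXiv:1807.09027.

\bibitem{Heinz} E. Heinz, Beitr\"age zur St\"orungstheorie der Spektralzerlegung, \emph{Math. Ann.} 123 (1951), 415--438.

\bibitem{Herbst} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \emph{Comm. Math. Phys.} 53 (1977), 285--294.

\bibitem{LOR} A. Le Yaouanc, L. Oliver and J.-C. Raynal, The Hamiltonian $(p^2+m^2)^{1/2}-\alpha/r$ near the critical value $\alpha_c=2/\pi$, \emph{J. Math. Phys.} 38 (1997), 3997--4012.

\bibitem{MM2} S. Morozov and D. M\"uller, Lieb-Thirring and Cwickel-Lieb-Rozenblum inequalities for perturbed graphene with a Coulomb impurity, \emph{J. Spectr. Theory} 8 (2018), 987--1017.

\bibitem{MM} S. Morozov and D. M\"uller, Lower bounds on the moduli of three-dimensional Coulomb-Dirac operators via fractional Laplacians with applications, \emph{J. Math. Phys.} 58 (2017), 072302; arXiv:1612.06591.

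\bibitem{Mueller} D. M\"uller, Minimax principles, Hardy-Dirac inequalities, and operator cores for two and three dimensional Coulomb-Dirac operators, \emph{Doc. Math.} 21 (2016), 1151--1169.

\bibitem{SSS} J. P. Solovej, T. \O. S\o rensen and W. L. Spitzer, Relativistic Scott correction for atoms and molecules, \emph{Comm. Pure Appl. Math.} 63 (2010), 39--118.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
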